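# Joint power control and user scheduling in arbitrary multicell networks: The price of distributed operation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare two ways of operating a multicell downlink in which interference is treated as noise. A centralized controller chooses powers and users from all instantaneous channel gains and obtains a mean rate $C^*$ per cell. A distributed scheme fixes the powers from the path losses alone, lets each cell schedule its best user, and obtains $C^d$. Gesbert and Kountouris showed that $C^d/C^*\to1$ when the number of users grows while the number of cells and the SNR stay fixed. We prove that every Rayleigh fading network satisfies
$$C^*\le C^d+\log(1+C^d)+8,$$
whatever its size, user populations, path losses and SNRs. We also show that this bound is optimal up to the additive constant. A logarithmic bound holds for a wide class of other fading laws. Finally, for planar networks we obtain explicit scaling laws that are uniform in the number of cells, the number of users and the SNR.

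## I. Introduction

When all cells of a network share one band, the rate of each cell depends on the powers used in all the others. Maximizing the sum rate over powers and scheduled users then seems to require a controller that tracks every fading coefficient. It is natural to ask how much is lost by doing without such a controller.

Gesbert and Kountouris [1] answered this for a fixed number $N$ of cells and a fixed SNR, as the number $U$ of users per cell grows. The optimal rate per cell scales as $\log\log U$ if the users of a cell have equal path loss. It scales as $\frac\epsilon2\log U$ if they are spread over a disk and the path loss exponent is $\epsilon$. In both cases, full power with local scheduling attains the optimal scaling. The proof compares this scheme with a network free of interference.

De Kerret and Gesbert [2] then showed that the gap between those two rates vanishes in the first scenario but not in the second. Aggarwal, Koksal and Schniter [3] let the number of transmitters grow and studied the fixed-power benchmark that we call $C^d$. Their general upper bounds also discard interference. Heavy-tailed fading is treated in [4]. Another line of work, related to random beamforming [5], studies degrees of freedom when $N$ is fixed and $U$ grows as a power of the SNR [6], [7].

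An interference-free upper bound can only be tight where interference is harmless. In this paper we compare the centralized optimum directly with the distributed rate, and obtain three results.

* The worst-case loss of distributed operation, over all Rayleigh networks, is $\log(1+C^d)+O(1)$ per cell (Theorems 1 and 2). Thus $C^d/C^*\to1$ along every sequence of networks with $C^*\to\infty$, including those in which interference changes the scaling law.
* The loss remains logarithmic under Rice, Nakagami, lognormal and other fading laws (Theorem 3).
* The two scaling laws of [1] extend to explicit formulas valid for all $N$, $U$ and SNR (Theorems 4 and 5).

The main tool is a counting argument. The optimal rate with fixed powers itself limits how many power vectors can be competitive, and this limits what a controller can gain by searching among them.

## II. Network and signal models

There are $N\ge1$ cells. Cell $n$ has one access point (AP) and $U_n\ge1$ users, all with a single antenna. The power gain from AP $i$ to user $u$ of cell $n$ is
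$$G_{nui}=\gamma_{nui}\,\xi_{nui}.$$
The path gains $\gamma_{nui}\ge0$ are arbitrary deterministic numbers with $\gamma_{nun}>0$. Except in Section IV-E, the fading powers $\xi_{nui}$ are independent unit-mean exponential variables.

Noise levels and peak powers are absorbed into the path gains. The noise power is therefore one, and the power vector $\boldsymbol P$ lies in $[0,1]^N$. Put
$$I_{nu}(\boldsymbol P)=1+\sum_{i\ne n}P_iG_{nui},\qquad \Gamma_{nu}(\boldsymbol P)=\frac{P_nG_{nun}}{I_{nu}(\boldsymbol P)},\qquad \Gamma_n(\boldsymbol P)=\max_u\Gamma_{nu}(\boldsymbol P).$$
Logarithms are natural, $a^\pm=\max(\pm a,0)$, and $\log^+a=(\log a)^+$.

## III. Centralized and distributed resource allocation

Each cell serves one user per slot. A scheduling vector $\boldsymbol u=(u_1,\dots,u_N)$ and a power vector $\boldsymbol P$ give the rate per cell
$$\mathcal C(\boldsymbol u,\boldsymbol P)=\frac1N\sum_{n=1}^N\log\big(1+\Gamma_{nu_n}(\boldsymbol P)\big).$$
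As in [1], the word capacity refers to this single-user decoding rate.

**Definition 1.** The *centralized capacity* is $C^*=\mathbb E\,\mathcal C_{\max}$, where $\mathcal C_{\max}=\max_{\boldsymbol u,\boldsymbol P}\mathcal C(\boldsymbol u,\boldsymbol P)$.

**Definition 2.** The *distributed capacity* is
$$C^d=\max_{\boldsymbol P}\ \frac1N\sum_{n=1}^N\mathbb E\log\big(1+\Gamma_n(\boldsymbol P)\big).$$

In Definition 2 the powers do not depend on the fading. Each AP needs only the SINRs reported by its own users, and no fading information passes between cells. Clearly $C^d\le C^*$.

For arbitrary networks the fixed powers do have to be optimized. Even the best on-off allocation can lose a factor of order $\sqrt N$ at high SNR [8].

## IV. Network capacity: Bounds for arbitrary networks

### A. The typical SINR of a cell

Fix $n$ and $\boldsymbol P$. The standard Rayleigh outage formula (see e.g. [9]) gives
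$$q_u(t):=\Pr\Big(\frac{G_{nun}}{I_{nu}}>t\Big)=e^{-y_0}\prod_{i\ne n}\frac1{1+y_i},\qquad y_0=\frac t{\gamma_{nun}},\quad y_i=\frac{tP_i\gamma_{nui}}{\gamma_{nun}}.\tag{1}$$
Let $o_u=q_u/(1-q_u)$ be the corresponding odds, and let $t_n(\boldsymbol P)$ be the unique positive solution of
$$\sum_u o_u(t)=1.\tag{2}$$
The function $t_n$ does not depend on $P_n$ and is nonincreasing in the other powers. Define
$$x_n(\boldsymbol P)=P_nt_n(\boldsymbol P),\qquad S=\max_{\boldsymbol P}\sum_n\log\big(1+x_n(\boldsymbol P)\big).\tag{3}$$

**Lemma 1.** *If $P_n>0$, then $\mathbb E\log^+(x_n/\Gamma_n)\le\log2$. Consequently, for every $\boldsymbol P$,*
$$\mathbb E\log(1+\Gamma_n)\ge\log(1+x_n)-\log2,$$
*and $S/N\le C^d+\log2$.*

**Proof:** By (1), $1/o_u(t)=1/q_u(t)-1$ is convex in $t$ and vanishes at zero. Hence $o_u(t/a)\ge a\,o_u(t)$ for $a\ge1$, and
$$\Pr(\Gamma_n\le x_n/a)=\prod_u\frac1{1+o_u(t_n/a)}\le\frac1{1+a}.$$
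The first claim follows from $\int_0^\infty(1+e^s)^{-1}ds=\log2$. The others follow from $\log(1+\Gamma_n)\ge\log(1+x_n)-\log^+(x_n/\Gamma_n)$. ∎

### B. Reduction to balanced users

For a set $A$ of cells, let $\Omega_A$ be the set of power vectors $\boldsymbol Q$ with $Q_n\in\{1,\frac12,\frac14,\dots\}$ for $n\in A$ and $Q_n=0$ otherwise.

A deep fade of one dominant interferer can make $\mathbb E\,\Gamma_n$ far larger than $x_n$. The next two lemmas remove this effect.

**Definition 3.** User $u$ of cell $n$ is *balanced at* $\boldsymbol Q$ if $Q_iG_{nui}\le\frac23I_{nu}(\boldsymbol Q)$ for all $i\ne n$. We write $\widehat\Gamma_n(\boldsymbol Q)$ for the largest SINR of a balanced user in cell $n$, or zero if there is none.

**Lemma 2.** *For every channel realization and all $A$, $\boldsymbol u$ and $\boldsymbol P$, there is $\boldsymbol Q\in\Omega_A$ such that*
$$\prod_{n\in A}\Gamma_{nu_n}(\boldsymbol P)\le4^{|A|}\prod_{n\in A}\widehat\Gamma_n(\boldsymbol Q).$$

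**Proof:** We may assume $P_n>0$ on $A$. Write $I_n=I_{nu_n}$. Let $T_n$ be the largest interference term in $I_n$, or zero if there is none, and put $\tilde I_n=\max(T_n,I_n-T_n)$. Then $\tilde I_n\ge1$ and $I_n/2\le\tilde I_n\le I_n$.

The function $I_n-T_n$ is the smallest of the sums obtained by deleting one interference term from $I_n$. It is therefore nondecreasing in every power, and so is $\tilde I_n$.

Consider $f(\boldsymbol Q)=\prod_{n\in A}Q_n/\tilde I_n(\boldsymbol Q)$ on $\Omega_A$. Since $0<f\le\prod_{n\in A}Q_n$, its set of maximizers is finite and nonempty. Choose a maximizer $\boldsymbol Q$ with the smallest $\prod_{n\in A}Q_n$.

Suppose that for some $n\in A$ the user $u_n$ is unbalanced because of AP $i$. Then $i\in A$ and $T_n>2(I_n-T_n)$. Halving $Q_i$ halves $\tilde I_n$ and increases no other denominator. So $f$ does not decrease, which contradicts the choice of $\boldsymbol Q$. Hence all the users $u_n$, $n\in A$, are balanced at $\boldsymbol Q$.

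Finally, round $\boldsymbol P$ down to $\boldsymbol Q'\in\Omega_A$. This loses at most a factor 2 in each SINR on $A$. With $G=\prod_{n\in A}G_{nu_nn}$ we get
$$\prod_{n\in A}\Gamma_{nu_n}(\boldsymbol P)\le2^{|A|}Gf(\boldsymbol Q')\le2^{|A|}Gf(\boldsymbol Q)\le4^{|A|}\prod_{n\in A}\Gamma_{nu_n}(\boldsymbol Q).\qquad∎$$

**Lemma 3.** *For every deterministic $\boldsymbol Q$, we have $\mathbb E\,\widehat\Gamma_n(\boldsymbol Q)\le4x_n(\boldsymbol Q)$.*

**Proof:** Assume $Q_n>0$. Fix a user $u$ and use the notation (1) at $t=t_n(\boldsymbol Q)$. Then $\Gamma_{nu}/x_n=\xi_0/W$, where $\xi_0$ is the direct fading and $W=y_0+\sum_{i\ne n}y_i\xi_i$. Integrating over $\xi_0$ gives
$$e_u:=\mathbb E\big[(\xi_0/W-1)^+;\ u\text{ balanced}\big]=\mathbb E\big[e^{-W}/W;\ y_i\xi_i\le\tfrac23W\ \ \forall i\ne n\big].$$

Put $v_i=y_i/(1+y_i)$. Multiplying the law of $y_i\xi_i$ by $e^{-s}$ gives $(1+y_i)^{-1}$ times the law of $v_i\xi_i$. So, with $W'=y_0+\sum_{i\neq n}v_i\xi_i$,
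$$e_u=q_u\,\mathbb E\big[1/W';\ v_i\xi_i\le\tfrac23W'\ \ \forall i\ne n\big].\tag{4}$$
Let $m=y_0+\sum_iv_i$. Since $q_u=e^{-y_0}\prod_i(1-v_i)$, we have $m\ge1-q_u$. We show that the expectation in (4) is at most $3/m$.

* Suppose some $v_i\ge m/2$. Condition on $R=W'-v_i\xi_i$. The density of $v_i\xi_i$ is at most $1/v_i$, so the expectation is at most $\int_0^{2R}\frac{ds}{v_i(R+s)}=\frac{\log3}{v_i}\le\frac3m$.
* Suppose all $v_i<m/2$. For $s>0$, concavity gives $\log(1+sv_i)\ge\frac{2v_i}m\log(1+\frac{sm}2)$. Also $sy_0\ge\frac{2y_0}m\log(1+\frac{sm}2)$. Hence $\mathbb Ee^{-sW'}\le(1+sm/2)^{-2}$, and integrating over $s$ gives $\mathbb E[1/W']\le2/m$.

Thus $e_u\le3o_u(t_n)$. By (2), $\mathbb E\,\widehat\Gamma_n/x_n\le1+\sum_ue_u\le4$. ∎

### C. Counting the competitive power vectors

The grid $\Omega_A$ is infinite, and the number of its levels above the noise grows with the SNR. The next lemma nevertheless bounds a sum over the whole grid in terms of $S$ alone. Its proof reveals coordinates in random order, a device borrowed from Radhakrishnan's proof of Bregman's theorem [10].

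**Lemma 4.** *Let $t_n:[0,1]^N\to(0,\infty)$ be any functions that are nonincreasing in every coordinate, with $t_n$ independent of $P_n$. Put $x_n=P_nt_n$, and suppose that $\sum_n\log^+x_n(\boldsymbol P)\le S$ for all $\boldsymbol P$. Then, for $0<\theta\le1$ and every set $A$,*
$$\sum_{\boldsymbol Q\in\Omega_A}\ \prod_{n\in A}x_n(\boldsymbol Q)^\theta\le e^{\theta S}\,\big[e(1+\theta S/N)\big]^N\,(4e/\theta)^{|A|}.$$

**Proof:** The empty set is trivial, so let $k=|A|\ge1$. Write $\ell_n=\theta\log x_n$. It suffices to bound the sum $Z$ over an arbitrary finite nonempty subset of $\Omega_A$.

Draw $\boldsymbol Q$ from this subset with probability $Z^{-1}\prod_{n\in A}x_n(\boldsymbol Q)^\theta$, and put $B=\mathbb E\sum_{n\in A}\ell_n(\boldsymbol Q)^-$. With $H$ denoting entropy,
$$\log Z=H(\boldsymbol Q)+\mathbb E\sum_{n\in A}\ell_n(\boldsymbol Q)\le H(\boldsymbol Q)+\theta S-B.\tag{5}$$

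Let $\pi_1,\dots,\pi_k$ be a uniformly random ordering of $A$, independent of $\boldsymbol Q$. Let $\boldsymbol Q^j$ be $\boldsymbol Q$ with all coordinates outside $\{\pi_1,\dots,\pi_j\}$ set to zero, and put $R_j=\ell_{\pi_j}(\boldsymbol Q^j)$.

Given $\boldsymbol Q$ and the set $\{\pi_1,\dots,\pi_j\}$, the index $\pi_j$ is uniform on that set. The hypothesis, applied to $\boldsymbol Q^j$, therefore gives $\mathbb ER_j^+\le\theta S/j$. Monotonicity gives $R_j\ge\ell_{\pi_j}(\boldsymbol Q)$, so $\mathbb ER_j^-\le B/k$.

Next, observe that
$$R_j=\theta\log Q_{\pi_j}+\theta\log t_{\pi_j}(\boldsymbol Q^{j-1}).$$
Given $\pi$ and $\boldsymbol Q^{j-1}$, the variable $R_j$ thus determines $Q_{\pi_j}$ and lies in a known translate of $(\theta\log2)\mathbb Z$. On any such translate, for $b\ge1$,
$$\sum_re^{-|r|/b}\le1+\frac{2b}{\theta\log2}\le\frac{4b}\theta.$$
Take $b=1+\theta S/j$ and compare the conditional law of $R_j$ with the law proportional to $e^{-|r|/b}$. Since relative entropy is nonnegative,
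$$H(Q_{\pi_j}\mid\pi,\boldsymbol Q^{j-1})\le\frac{\mathbb E|R_j|}b+\log\frac{4b}\theta\le\frac Bk+\log\Big[\frac{4e}\theta\Big(1+\frac{\theta S}j\Big)\Big].$$

By the chain rule, the left sides sum to $H(\boldsymbol Q)$. On substituting in (5), the term $B$ cancels. It remains to note that
$$\prod_{j\le k}\Big(1+\frac{\theta S}j\Big)\le\frac{(N+\theta S)^N}{N!}\le\big[e(1+\theta S/N)\big]^N.\qquad∎$$

### D. The price of distributed operation

**Theorem 1.** *Every Rayleigh fading network satisfies*
$$C^d\le C^*\le C^d+\log(1+C^d)+8.\tag{6}$$
*Moreover, for $s\ge0$, the probability that $\mathcal C_{\max}$ exceeds the right side of (6) by more than $s$ is at most $e^{-Ns}$.*

**Proof:** Expand $\prod_n(1+\Gamma_{nu_n})$ as a sum over sets $A$ and apply Lemma 2 to each term. This gives
$$e^{N\mathcal C_{\max}}\le\sum_A4^{|A|}\sum_{\boldsymbol Q\in\Omega_A}\ \prod_{n\in A}\widehat\Gamma_n(\boldsymbol Q).$$
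For fixed $\boldsymbol Q$, the factors are independent. Lemma 3, followed by Lemma 4 with $\theta=1$, yields
$$\mathbb E\,e^{N\mathcal C_{\max}}\le e^S\big[e(1+S/N)(1+64e)\big]^N.$$
By Lemma 1,
$$\frac1N\log\mathbb E\,e^{N\mathcal C_{\max}}\le C^d+\log(1+C^d)+\log\big[2e(1+\log2)(1+64e)\big].$$
The last term is less than 8. Jensen's inequality gives (6), and Markov's inequality gives the tail bound. ∎

The same proof applies with $C^d$ replaced by the mean rate of local scheduling at a maximizer of the deterministic program (3). If the path gains are random, one may condition on them and average (6), using concavity of the logarithm.

Neither the logarithm in (6) nor its coefficient can be improved.

**Theorem 2.** *There is an absolute constant $c$ such that, for every $C>0$, some Rayleigh fading network has $C^d=C$ and*
$$C^*\ge C+\log(1+C)-c.$$
*In this network, every user's largest path gain is to its own AP.*

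**Proof:** See Appendix I.

### E. Other fading laws

A real random variable $Y$ satisfies a *Poincaré inequality with constant $\lambda$* if $\operatorname{Var}f(Y)\le\lambda\,\mathbb Ef'(Y)^2$ for all smooth $f$. We use the following known fact [11]. If $Y_1,\dots,Y_r$ are independent and each satisfies this inequality, and $g$ is 1-Lipschitz for the Euclidean norm, then
$$\mathbb E\exp\big((g(\boldsymbol Y)-\mathbb Eg(\boldsymbol Y))/\sqrt\lambda\big)\le3.\tag{7}$$

By Cheeger's inequality, a finite $\lambda$ exists whenever the density of $Y$ is at least a positive multiple of $\min(F,1-F)$, where $F$ is its distribution function. This covers the logarithms of Rice, Nakagami, Weibull, lognormal and Pareto variables. It also covers logarithms of independent products of these, since the constants add.

**Theorem 3.** *Suppose that the variables $\log\xi_{nui}$ are independent and each satisfies a Poincaré inequality with constant $\lambda$. Put $a=\max(1,\sqrt{2\lambda})$. Then*
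$$C^*\le C^d+a\log\big(181\,(C^d+a)\big).$$

**Proof:** Let $X_n(\boldsymbol P)=\max_u\log(G_{nun}/I_{nu})$, and now define $t_n=\exp\mathbb EX_n$ and $x_n=P_nt_n$. The map $s\mapsto\log(1+P_ne^s)$ is convex. By Jensen's inequality, the hypotheses of Lemma 4 hold with $S=NC^d$.

As a function of the log-fadings, each term in $X_n$ has gradient $(1,(-w_i)_{i\ne n})$, with $w_i\ge0$ and $\sum_iw_i\le1$. So $X_n$ is $\sqrt2$-Lipschitz. With $\theta=1/a$, (7) gives $\mathbb E\,\Gamma_n^\theta\le3x_n^\theta$.

Use $(1+\Gamma)^\theta\le1+\Gamma^\theta$, expand over sets $A$, and round the powers down to $\Omega_A$. Then
$$\mathbb E\,e^{\theta N\mathcal C_{\max}}\le\sum_A6^{|A|}\sum_{\boldsymbol Q\in\Omega_A}\prod_{n\in A}x_n(\boldsymbol Q)^\theta\le\big[e^{\theta C^d}\,e\,(1+\theta C^d)(1+24e/\theta)\big]^N.$$
Jensen's inequality and $e+24e^2<181$ finish the proof. ∎

## V. Network capacity: Scaling laws for planar networks

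We return to Rayleigh fading and take the geometry of [1]. Cells are unit disks with disjoint interiors, centered at the APs. All APs lie in a square of side $\kappa\sqrt N$, so the area per cell is bounded. The path gain at distance $d$ is $\rho\,d^{-\epsilon}$, where $\epsilon>2$ and $\rho>0$ is the cell-edge SNR. Each cell has $U\ge3$ users. Write
$$\alpha=\epsilon/2,\qquad L=\log U.$$
Implied constants may depend on $\epsilon$, $\kappa$ and the radius $r_0$ below. They never depend on $N$, $U$ or $\rho$.

### A. Capacity scaling in symmetric networks

Suppose that the users occupy any positions at distance between $r_0>0$ and 1 from their AP. This includes both the circle model and the exclusion-disk model of [1]. Define $R_1=\log(1+\rho L)$,
$$R_k=\min\Big\{\log(1+\rho L),\ \frac L{k-1}+\alpha\log\min(N,L)\Big\}\quad(k\ge2),$$
and
$$\Lambda=\max_{1\le k\le N}\frac kN\,R_k.$$

**Theorem 4.** *For all $N$, $U$ and $\rho$, both $C^*$ and $C^d$ equal*
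$$\Lambda+O\big(\log(2+\min\{\Lambda,L/N\})\big).$$
*This rate is achieved by taking a maximizing $k$, running any $k$ APs at full power, switching off the others, and scheduling locally.*

**Proof:** See Appendix III.

At fixed $\rho$ we have $\Lambda=\log L+O(1)$, because $L/N+\log N\ge\log L$. So the $\log\log U$ law holds uniformly in $N$. For $N\ge\log U$, the theorem gives the capacity to within a constant at every SNR:
$$C^*=\max\Big\{\min\{\log(1+\rho L),\ \alpha\log L\},\ \frac1N\log(1+\rho L)\Big\}+O(1).$$
A large interference-limited network therefore carries $\frac\epsilon2\log\log U$ per cell, until the SNR is so high that a single active cell does better.

The theorem also says exactly when interference is harmless. Let $N\ge2$ and $\rho L\to\infty$. Then $C^*$ is asymptotic to the interference-free rate $\log(\rho L)$ if and only if
$$\log(\rho L)\le(1+o(1))\Big(\frac L{N-1}+\alpha\log\min(N,L)\Big).$$
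For sufficiency, take $k=N$. For necessity, note that the maximizing $k$ must satisfy $k/N\to1$ and $R_k/\log(\rho L)\to1$.

### B. Capacity scaling in non-symmetric networks

Now let the users be independent and uniform in their disks, and average the rates over the positions as well.

**Theorem 5.** *For all $N$, $U$ and $\rho$, both $C^*$ and $C^d$ equal*
$$\max\Big\{\log\big(1+\min(1,\rho)\,U^\alpha\big),\ \frac1N\log(1+\rho\,U^\alpha)\Big\}+O(1).$$
*This rate is achieved by running either all APs or exactly one AP at full power.*

**Proof:** See Appendix IV.

For $N\ge2$, $\rho\ge1$ and $U\to\infty$, interference is thus harmless to first order exactly when $\log\rho=o(\log U)$.

### C. Discussion on the scope of the results

The networks of Theorem 2 have specially designed path gains. A loss of the same order already occurs in the plane, so the error term of Theorem 4 cannot be replaced by $O(1)$.

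**Proposition 1.** *In a symmetric network with $N=3$ and $\rho=U^{2/3}$, as $U\to\infty$, we have $C^d=L/2+O(1)$ and $C^*=L/2+\Theta(\log L)$.*

**Proof:** See Appendix V.

The condition $C^*\to\infty$ cannot be dropped from the statement $C^d/C^*\to1$. Take two cells with one user each, unit direct path gains, and cross path gains tending to infinity. With fixed powers, the rate of the cell with lower power tends to zero, so $2C^d\to\mathbb E\log(1+\xi)$. A controller obtains $2C^*\ge\mathbb E\log(1+\max(\xi,\xi'))$.

In a general network, choosing the fixed powers uses the path gains of all cells, and we make no claim about the complexity of solving (3). In planar networks, $N$, $U$, $\rho$ and $\epsilon$ are enough.

## VI. Conclusions

Adapting the powers centrally to Rayleigh fading is worth at most $\log(1+C^d)+8$ nats per cell, and some networks attain this up to a constant. The first-order optimality of distributed scheduling therefore needs only a growing rate per cell, however strong the interference. In planar networks the rate is explicit for all numbers of cells, user populations and SNRs, and fixed on-off powers attain it.

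## Appendix I: Proof of Theorem 2

All constants in this appendix are absolute.

**The network.** Fix an integer $J\ge3$ and put $K=\lceil2\log J\rceil\ge3$. There are $K$ ring cells, indexed modulo $K$, and one further cell $h$, so $N=K+1$. Write $[J]=\{1,\dots,J\}$.

* Ring cell $n$ has users $(a,b)\in[J]^2$. Such a user has direct path gain $\beta e^{K(a+1)-2a+b}$. Its path gain is $e^{K(a+1)}$ from AP $n-1$ and $e^{Kb}$ from AP $n-2$.
* Cell $h$ has users $\boldsymbol j\in[J]^K$. Such a user has direct path gain $\beta e^{\sum_nj_n}$ and path gain $e^{Kj_n}$ from ring AP $n$.

All other gains are zero. Let $\beta_0$ be the sum of all cross path gains in the network, so that $\log\beta_0=O(J\log J)$. Take any $\beta\ge\beta_0$. Every direct path gain then exceeds every cross path gain.

For positive powers, write $P_n=e^{-Kz_n}$ on the ring and define
$$M_n=P_n\,P_{n-1}^{-1+2/K}\,P_{n-2}^{-1/K},\qquad M_h=P_h\prod_{n=1}^KP_n^{-1/K}.$$
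The exponents of the ring powers cancel, so
$$M_h\prod_{n=1}^KM_n=P_h.\tag{8}$$
With $r=a+1-z_{n-1}$, $s=b-z_{n-2}$ and $r_n=j_n-z_n$, the SINRs are given by
$$\frac{\Gamma_{n,(a,b)}}{\beta M_n}=\frac{e^{2+(K-2)r+s}\,\xi_0}{1+e^{Kr}\xi_1+e^{Ks}\xi_2},\qquad\frac{\Gamma_{h,\boldsymbol j}}{\beta M_h}=\frac{e^{\sum_nr_n}\,\xi_0}{1+\sum_ne^{Kr_n}\xi_n}.\tag{9}$$
Here the $\xi$'s are the fadings of the user concerned.

**Upper bound on $C^d$.** Raise every power below $1/\beta_0$ to $1/\beta_0$. The added interference, summed over all users, is a variable $W$ with $\mathbb EW\le1$. Each rate falls by at most $\log(1+W)$, whose mean is at most $\log2$. We may therefore assume that all powers are at least $1/\beta_0$. Then $\beta M_n\ge1$ and $\beta M_h\ge1$.

In each denominator of (9), keep only the term with the largest deterministic coefficient. This bounds the ratio for user $u$ by $c_uY_u$, where $Y_u$ is $\xi_0$ or $\xi_0/\xi_i$. In both cases $\Pr(Y_u>t)\le1/t$, so a union bound gives
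$$\mathbb E\log^+\max_uc_uY_u\le1+\log^+\sum_uc_u.\tag{10}$$

For a ring user, put $\mu=\max(0,r,s)$. Then
$$\log c_u=2-(K-2)(\mu-r)-(\mu-s)-\mu\le2-\tfrac12(|r|+|s|).$$
As $r$ and $s$ range over translates of the integers, $\sum_uc_u=O(1)$.

For a user of cell $h$, put $\mu=\max(0,r_1,\dots,r_K)$. Then $c_u=e^{-\sum_n(\mu-r_n)}$. The number $\mu$ takes at most $KJ+1$ values, and the users with a given value contribute at most $(1-e^{-1})^{-K}$. Hence $\log^+\sum_uc_u=O(K)$.

Now sum the inequality $\log(1+\Gamma)\le\log(2\beta M)+\log^+(\Gamma/(\beta M))$ over all cells. By (8) and (10),
$$C^d\le\log\beta+O(1).\tag{11}$$

**Lower bound on $C^*$.** Let $F_n(a,b)$ be the fading $\xi_1$ of user $(a,b)$ in ring cell $n$. The controller chooses $\boldsymbol j\in[J]^K$ to maximize
$$\Pi(\boldsymbol j)=\prod_{m=1}^{K-1}\frac1{F_{m+2}(j_{m+1},j_m)}.$$
It sets $z_n=j_n$ and $P_h=1$. It schedules user $(j_{n-1},j_{n-2})$ in ring cell $n$ and user $\boldsymbol j$ in cell $h$.

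Let $F_n^{\min}$ be the smallest of the $J^2$ values of $F_n$, and note that $e^{-K}\le J^{-2}$. By (9), the scheduled ring user has SINR
$$\frac{\beta M_n\,\xi_0}{F_n+e^{-K}(1+\xi_2)}\ge\frac{\beta M_n}{F_n}\cdot\frac{\xi_0}{(1+\xi_2)\big(1+1/(J^2F_n^{\min})\big)},$$
where $F_n=F_n(j_{n-1},j_{n-2})$. The variable $J^2F_n^{\min}$ is unit exponential, and the choice of $\boldsymbol j$ does not involve the fadings $\xi_0,\xi_2$. So the last factor has expected logarithm at least $-O(1)$.

The choice of $\boldsymbol j$ does not involve $F_2$ or the fadings of cell $h$ either. Hence $\mathbb E\log(1/F_2)\ge0$, and cell $h$ has mean rate at least $\mathbb E\log(\beta M_h)-O(\log K)$. By (8),
$$NC^*\ge N\log\beta+\mathbb E\log\max_{\boldsymbol j}\Pi(\boldsymbol j)-O(K).\tag{12}$$

The remaining maximum is the exactly solvable directed polymer of Brunet and Derrida [12]. We include the short computation. Put
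$$V_1(a)=1,\qquad V_{m+1}(a)=\max_b\frac{V_m(b)}{F_{m+2}(a,b)},\qquad T_m=\sum_aV_m(a).$$
Given $V_m$, the variables $1/V_{m+1}(a)$ are independent exponentials of rate $T_m$. So $T_{m+1}/T_m$ has the law of $\sum_{a=1}^J1/\xi_a$. Since $\max\Pi=\max_aV_K(a)\ge T_K/J$ and $T_1=J$,
$$\mathbb E\log\max\Pi\ge(K-1)\,\mathbb E\log\sum_{a=1}^J\frac1{\xi_a}.$$
The $i$-th smallest of the $\xi_a$ has mean at most $i/(J-i+1)$, and the function $\log\sum_i1/y_i$ is convex. By Jensen's inequality, the last expectation is at least
$$\log\sum_{i=1}^J\frac{J-i+1}i\ge\log(J\log J)-O(1).$$
Because $\log(J\log J)\le K$, (11) and (12) give
$$C^*-C^d\ge\log(J\log J)-O(1)\qquad\text{for all }\beta\ge\beta_0.$$

**Choice of parameters.** At $\beta=\beta_0$ we have $C^d\le c_1J\log J$ for a constant $c_1$. Given a large $C$, take the largest $J$ with $c_1J\log J\le C$. Then $\log(J\log J)=\log C-O(1)$. Since $C^d$ is continuous and unbounded in $\beta$, we can increase $\beta$ until $C^d=C$. For bounded $C$, a single cell suffices once $c$ is enlarged. ∎

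## Appendix II: Tools for planar networks

Let $D_{ni}\ge2$ be the distance between APs $n$ and $i$. A user of cell $n$ is at distance between $D_{ni}/2$ and $3D_{ni}/2$ from AP $i$. Changing all gains by bounded factors changes each rate by $O(1)$. We may therefore take
$$\gamma_{nui}=\rho D_{ni}^{-\epsilon}\quad(i\ne n),\qquad\gamma_{nun}=\rho\,g_{nu}.$$
Here $g_{nu}=1$ in the symmetric case. In the non-symmetric case $g_{nu}=d_{nu}^{-\epsilon}$, with $d_{nu}^2$ uniform on $[0,1]$.

We need two geometric facts.

**(G1)** The $j$-th nearest AP to a given AP is at distance $D\ge\frac23\sqrt j$. Indeed, comparing areas gives $(D+1)^2\ge j+1$, and $D\ge2$.

**(G2)** Any set of at least two APs splits into pairs and at most one triple, with diameters summing to $O(N)$. To see this, sweep the square along strips of height one. This gives a path of length $O(N)$ through the set. Group consecutive points of the path.

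For the converses, put $W_A=\max_{\boldsymbol u,\boldsymbol P}\prod_{n\in A}\Gamma_{nu_n}(\boldsymbol P)$ and $\|W\|_\theta=(\mathbb EW^\theta)^{1/\theta}$. For $0<\theta\le1$ we have $e^{\theta N\mathcal C_{\max}}\le\sum_AW_A^\theta$. Hence
$$NC^*\le\max_A\log\|W_A\|_\theta+\frac{N\log2}\theta.\tag{13}$$

Let $\mathcal G$ be a group of $m+1\ge2$ cells whose APs have diameter $\Delta$. Keep only the interference from within $\mathcal G$, and apply the arithmetic-geometric mean inequality to each denominator. The powers cancel in the product over $\mathcal G$, which leaves
$$W_{\mathcal G}\le\prod_{n\in\mathcal G}\Delta^\epsilon Z_n,\qquad Z_n=\max_u\frac{g_{nu}\,\xi_{nun}}{m\prod_{i\in\mathcal G\setminus\{n\}}\xi_{nui}^{1/m}}.\tag{14}$$
If $A$ is partitioned into groups, then $W_A\le\prod_{\mathcal G}W_{\mathcal G}$, and the $Z_n$ are independent.

## Appendix III: Proof of Theorem 4

**Achievability.** Activate $k=m+1$ cells at full power. By (1) and (G1), a user of an active cell has
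$$q_u(x)\ge e^{-x/\rho-\phi(x)},\qquad\phi(x)=\sum_{j=1}^m\log\big(1+(3/2)^\epsilon x\,j^{-\alpha}\big).$$
Call $x$ *admissible* if $x/\rho+\phi(x)\le L$. Then $\sum_uo_u(x)\ge1$, so $x_n\ge x$. By Lemma 1, each active cell has mean rate at least $\log(1+x)-\log2$.

Since $\alpha>1$, comparison with an integral gives $\phi(x)=O(x^{1/\alpha})$. Fix a constant $\delta>0$ with $\phi(\delta s^\alpha)\le s/2$ for all $s>0$. Note also that $\phi(e^yx)\le\phi(x)+my$ for $y\ge0$.

If $m=0$, take $x=\rho L$. If $m\ge L$, take $x=\min(\rho L/2,\delta L^\alpha)$. Both choices are admissible and give $R_k-O(1)$.

If $1\le m<L$, put $y=L/m-1$. The following two values are admissible:
$$x'=\min(\rho L/2,\ \delta m^\alpha e^{y/2}),\qquad x''=\min(\rho m/2,\ \delta m^\alpha e^y).$$
When $\log(1+\rho L)\le L/(2m)$, the value $x'$ gives $R_k-O(1)$. Otherwise $R_k\ge L/(2m)$, so $\Lambda\ge L/(2N)$. The value $x''$ then gives at least
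$$R_k-\log(L/m)-\alpha\log(N/m)-O(1).$$
Multiply by $k/N$ and use $\frac kN\log\frac Nm=O(1)$. The loss is at most $\log^+(L/N)+O(1)$, which is within the stated error because $\Lambda\ge L/(2N)$.

**Converse.** Use (13) with $\theta=1/2$, and let $|A|=k\ge1$. Since $\mathbb E\max_u\xi_{nun}\le1+L$, dropping interference gives
$$\log\|W_A\|_{1/2}\le k\log(1+\rho L)+O(k).$$
This settles the case $R_k=\log(1+\rho L)$. So assume that $k\ge2$ and that $R_k$ equals the second term in its minimum. Then $\Lambda\ge L/N$.

For a group of size $m+1$, put $y=L/m$ and $\tau=\frac{1+y}{2+y}\in[\frac12,1)$. We have $\mathbb E(\xi/m)^{\tau m}\le(m!/m^m)^\tau\le1$ and $\mathbb E\xi^{-\tau}\le1/(1-\tau)=2+y$. Bounding the maximum in (14) by a sum gives $\mathbb EZ_n^{\tau m}\le U(2+y)^m$. Since $\tau m\ge1/2$,
$$\log\|Z_n\|_{1/2}\le\frac{y+\log(2+y)}\tau\le y+1+2\log(2+y).$$
The group therefore contributes to $\log\|W_A\|_{1/2}$ at most
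$$(m+1)\Big[\epsilon\log\Delta+\frac Lm+1+2\log\Big(2+\frac Lm\Big)\Big].\tag{15}$$

*Case $N\le L$.* Take $A$ as a single group, with $\Delta=O(\sqrt N)$. Dividing (15) by $N$, and using $\frac kN\log\frac Nm=O(1)$ again, gives $\frac kNR_k+O(\log(2+L/N))$. This is within the stated error because $\Lambda\ge L/N$.

*Case $N>L$.* Tile the region with $O(N/L)$ squares of side $\sqrt L$. Each tile holds $O(L)$ APs. The members of $A$ in a tile form a group if there are at least two of them. Split the remaining isolated members into groups by (G2). If there is only one isolated member, attach it to any existing group.

There are $O(N/L)$ groups. Apart from its diameter term, (15) is $O(L+m)$, and these quantities sum to $O(N)$. The diameter terms are bounded as follows.

* A group within one tile contributes at most $\alpha\log L+O(1)$ per member.
* The groups from (G2) contribute $O(N)$ in total.
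* The enlarged group, if there is one, adds $O(L(1+\log(N/L)))=O(N)$.

Hence $\log\|W_A\|_{1/2}\le k\alpha\log L+O(N)\le kR_k+O(N)$, and (13) concludes the proof. ∎

## Appendix IV: Proof of Theorem 5

**Achievability.** Local scheduling does at least as well as serving the closest user. That user has $\mathbb Ed^2=1/(U+1)$, so $\mathbb E\log d^{-\epsilon}\ge\alpha\log U$. With all APs on, (G1) and $\alpha>1$ give $\mathbb EI_{nu}\le1+O(\rho)$. Thus its SINR satisfies
$$\mathbb E\log\Gamma\ge\log\big(\min(1,\rho)U^\alpha\big)-O(1).$$
Convexity of $s\mapsto\log(1+e^s)$ gives the first term of the maximum. With one AP on we have $I_{nu}=1$, and the same argument gives the second term.

**Converse.** Use (13) with $\theta=1/(2\alpha)$. Let $Y_u\ge0$ be identically distributed and independent of the positions, with $\mathbb EY_u^{1/\alpha}=O(1)$. Then
$$\Pr\big(\max_ud_{nu}^{-\epsilon}Y_u>t\big)\le U\,t^{-1/\alpha}\,\mathbb EY_u^{1/\alpha}.$$
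Integrating this tail gives $\|\max_ud_{nu}^{-\epsilon}Y_u\|_\theta=O(U^\alpha)$. This applies to $Y_u=\xi_{nun}$. Since $1/\alpha<1$, it also applies to $Z_n$ in (14) with $m\in\{1,2\}$.

Let $|A|=k\ge1$. Dropping interference gives
$$\log\|W_A\|_\theta\le k\log(\rho U^\alpha)+O(k),$$
which suffices for $k=1$. For $k\ge2$, (G2) and (14) also give
$$\log\|W_A\|_\theta\le k\log U^\alpha+O(N).$$
The smaller of these two bounds is at most $N\log(1+\min(1,\rho)U^\alpha)+O(N)$. ∎

## Appendix V: Proof of Proposition 1

Up to bounded factors, all path gains equal $\rho$.

**Fixed powers.** For $\{n,i,l\}=\{1,2,3\}$, (1) gives $\Pr(\Gamma_n>x)\le UP_n^2/(x^2P_iP_l)$. Together with the interference-free bound, this yields
$$\mathbb E\log(1+\Gamma_n)\le\log(1+w_n)+O(1),\qquad w_n=\min\Big\{\rho L,\ P_n\sqrt{U/(P_iP_l)}\Big\}.$$
By continuity, positive powers suffice here. Since $\prod_n(1+w_n)\le U^{3/2}+7(\rho L)^2=O(U^{3/2})$, we get $C^d\le L/2+O(1)$. At full power, (1) and (2) give $x_n\ge c\sqrt U$, so Lemma 1 supplies the matching lower bound.

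**Adaptive powers.** Put $\delta=(UL)^{-1/2}$. For an integer $0\le j\le L/10$, say that a user of cell 1 has *type $j$* if its fadings from APs 1, 2 and 3 satisfy
$$\xi_1\ge1,\qquad\delta e^{-(j+1)/2}<\xi_2\le\delta e^{-j/2},\qquad\xi_3\le\delta e^{j/2}.$$
The types are disjoint and each has probability at least $c\delta^2$. So, with probability bounded away from zero, some user has some type $j$.

In that event, use $\boldsymbol P=(1,1,e^{-j})$. For large $U$, that user has SINR at least $\frac13e^{j/2}\sqrt{UL}$. By (1) and (2), $x_2\ge c\,e^{j/2}\sqrt U$ and $x_3\ge c\,e^{-j}\sqrt U$. The fadings of cells 2 and 3 are independent of the choice of $\boldsymbol P$. By Lemma 1, the conditional mean sum rate is therefore at least $\frac32L+\frac12\log L-O(1)$.

Outside that event, use full power. By the first claim of Lemma 1, the expected shortfall of the sum rate below $\frac32L$ is $O(1)$. Hence $C^*\ge L/2+c'\log L-O(1)$ for some $c'>0$. Theorem 1 gives the matching upper bound. ∎

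## References

[1] D. Gesbert and M. Kountouris, "Joint power control and user scheduling in multicell wireless networks: Capacity scaling laws," arXiv:0709.2851, 2007. Journal version: "Rate scaling laws in multicell networks under distributed power control and user scheduling," *IEEE Trans. Inf. Theory*, vol. 57, no. 1, 2011.

[2] P. de Kerret and D. Gesbert, "The asymptotic limits of interference in multicell networks with channel aware scheduling," *Proc. IEEE SPAWC*, 2011, arXiv:1102.2904.

[3] R. Aggarwal, C. E. Koksal and P. Schniter, "On the design of large scale wireless systems (with detailed proofs)," arXiv:1202.0135, 2012.

[4] Y. Murin, A. Ö. Ercan and N. Farsad, "Multi-user diversity scaling in heavy-tailed fading," arXiv:2607.23135, 2026.

[5] M. Sharif and B. Hassibi, "On the capacity of MIMO broadcast channels with partial side information," *IEEE Trans. Inf. Theory*, vol. 51, no. 2, 2005.

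[6] H. D. Nguyen, R. Zhang and H. T. Hui, "Multi-cell random beamforming: Achievable rate and degrees of freedom region," arXiv:1205.5849, 2012.

[7] J. H. Lee, W. Choi and B. D. Rao, "Multiuser diversity in interfering broadcast channels: Achievable degrees of freedom and user scaling law," arXiv:1111.1051, 2011.

[8] Y.-C. Chan, P. Pezeshkpour, C. Geng and S. A. Jafar, "The extremal GDoF gain of optimal versus binary power control in $K$ user interference networks is $\Theta(\sqrt K)$," arXiv:2205.02216, 2022.

[9] S. Kandukuri and S. Boyd, "Optimal power control in interference-limited fading wireless channels with outage-probability specifications," *IEEE Trans. Wireless Commun.*, vol. 1, no. 1, 2002.

[10] J. Radhakrishnan, "An entropy proof of Bregman's theorem," *J. Combin. Theory Ser. A*, vol. 77, 1997.

[11] S. Bobkov and M. Ledoux, "Poincaré's inequalities and Talagrand's concentration phenomenon for the exponential distribution," *Probab. Theory Related Fields*, vol. 107, 1997.

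[12] É. Brunet and B. Derrida, "Exactly soluble noisy traveling-wave equation appearing in the problem of directed polymers in a random medium," *Phys. Rev. E*, vol. 70, 016106, 2004.
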